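\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\bt}{{\boldsymbol{\tau}}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

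\title{Pseudo-Hermitian holonomy: a short proof and a missing case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galaev, Leistner and Leitner stated a classification of the holonomy algebras of the Schouten and Tanaka--Webster connections on pseudo-Hermitian manifolds of dimension $2m+1\geq 7$ with non-zero torsion. We show that it is false as stated, because it omits exactly one pair: Schouten holonomy $\so(m)\oplus\un(1)$ with Tanaka--Webster holonomy $\un(m)$. We give a short proof of the corrected classification, based on the first Bianchi identity. The missing pair is realised for every $m\geq 3$, both by an example in coordinates and by a compact simply connected one.

\medskip

{\bf Keywords}: holonomy; pseudo-Hermitian structures; Schouten connection; Tanaka--Webster connection; pseudo-Einstein structures

\medskip

{\bf AMS Mathematics Subject Classification 2020:} 53C29; 53C17; 32V05
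\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Berger's work \cite{Berger}, one of the basic questions about a geometry with a canonical connection has been which holonomy algebras can occur. A pseudo-Hermitian manifold has two such algebras. The algebra $\hol(\nabla^\bt)$ of the Tanaka--Webster connection \cite{Tanaka,Webster} comes from all loops. Its subalgebra $\hol(\nabla)$, the holonomy algebra of the Schouten connection, comes from the loops tangent to the contact distribution \cite{FGR,CGJK}.

The main theorem of Galaev, Leistner and Leitner \cite[Theorem~7.1]{GLL} asserts that, in dimension $2m+1\geq 7$ and for torsion $\bt\neq 0$, only the first four rows of the following table occur.
\[
\begin{array}{c|c|c}
\text{case}&\hol(\nabla)&\hol(\nabla^\bt)\\ \hline
1&\un(m)\ \text{ or }\ \su(m)&\un(m)\\
2&\su(m)&\su(m)\\
3&\so(m)&\so(m)\oplus\un(1)\\
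4&\so(m)&\so(m)\\ \hline
5&\so(m)\oplus\un(1)&\un(m)
\end{array}
\]
Our aim is a simpler proof of this classification. \emph{The statement in \cite{GLL} cannot be proved as it stands, since case 5 occurs for every $m\geq 3$.} What we prove, under the same hypotheses, is that the table with five rows is complete. The paper is organised as follows.

In Section~\ref{secPrel}, we derive the curvature identities that we need from Webster's structure equations. In Section~\ref{secHol}, we write these equations in frames obtained by horizontal parallel transport. This gives a short proof of Leitner's result \cite{Leitner} that $\hol(\nabla)\subseteq\su(m)$ characterises pseudo-Einstein structures, and shows that for these structures $\hol(\nabla^\bt)\subseteq\hol(\nabla)+\un(1)$.

Section~\ref{secClass} contains the classification, Theorem~\ref{thMain}. Its first step, the inclusion $\so(m)\subseteq\hol(\nabla)$ and the resulting list of four algebras, is the argument of \cite{GLL}, which we give in complex notation. The simplification lies in deciding which pairs of these algebras are possible. For this, \cite{GLL} uses the Wagner connection, an analysis of $\nabla\bt$ and of the curvature in the Reeb direction, the dimension of the space of curvature tensors of $\so(m)\oplus\un(1)$, and a codimension-one theorem for Codazzi torsion \cite[Theorem~3.13]{GLL}. We replace all of this by the pseudo-Einstein criterion and one contraction of the Bianchi identity. No result of \cite{GLL} is assumed.

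In Section~\ref{secEx}, we give conditions under which the original list is correct, construct examples for case 5, and identify the step of \cite{GLL} at which this case is lost. The counterexample in Section~\ref{secEx1} can be checked directly from the structure equations.

\section{Preliminaries on pseudo-Hermitian structures}\label{secPrel}

\subsection{The structure equations}
Let $(M,J,\theta)$ be a connected pseudo-Hermitian manifold of dimension $2m+1\geq 7$. Thus $\theta$ is a contact form, $J$ is an integrable CR structure on $\D=\ker\theta$, and $g=\d\theta(\cdot,J\cdot)$ is positive definite on $\D$. Let $\xi$ be the Reeb field and let $T^{1,0}\subset\D\otimes\Co$ be the $i$-eigenbundle of $J$.

For a local unitary frame $Z_1,\dots,Z_m$ of $T^{1,0}$, let $(\theta,\theta^a,\bar\theta^a)$ be the coframe dual to $(\xi,Z_a,\bar Z_a)$. By \cite{Webster}, there are a unique skew-Hermitian matrix of $1$-forms $\omega$ and a unique complex symmetric matrix of functions $A$ such that
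\begin{equation}\label{str}
\d\theta=i\sum_a\theta^a\wedge\bar\theta^a,\qquad
\d\theta^a=-\sum_b\omega_{ab}\wedge\theta^b+\theta\wedge\sum_bA_{ab}\bar\theta^b.
\end{equation}
The Tanaka--Webster connection and the torsion are given by $\nabla^\bt Z_b=\sum_a\omega_{ab}Z_a$ and $\bt\bar Z_b=\sum_aA_{ab}Z_a$. The Schouten connection $\nabla$ is the restriction of $\nabla^\bt$ to derivatives along $\D$. Conversely, a coframe with $\theta$ real that satisfies \eqref{str} defines a pseudo-Hermitian structure, because $\d\theta$ and $\d\theta^a$ lie in the ideal generated by $\theta,\theta^1,\dots,\theta^m$.

We write $E_{ab}$ for the matrix units, $\so(m)\subset\su(m)$ for the real skew-symmetric matrices, and $\un(1)=\Real\, i\1$ for the centre of $\un(m)$, which corresponds to $\Real J$.

\subsection{The curvature}
Put
\[
\Omega=\d\omega+\omega\wedge\omega,\qquad R_{abcd}=\Omega_{ab}(Z_c,\bar Z_d),\qquad \rho_{ab}=\sum_cR_{abcc}.
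\]
The structure is \emph{pseudo-Einstein} if the Ricci matrix $\rho$ is scalar at every point. The following identities are classical \cite{Webster,Lee}.

\begin{lem}
The curvature satisfies
\begin{align}
\Omega(\bar Z_c,\bar Z_d)&=iA(E_{dc}-E_{cd}),\label{B1}\\
R_{abcd}&=R_{acbd},\label{B2}\\
\tr\Omega&=\sum_{c,d}\rho_{dc}\,\theta^c\wedge\bar\theta^d\quad\text{on }\D.\label{B3}
\end{align}
\end{lem}

\begin{proof}
Differentiating the second equation in \eqref{str} and restricting to $\D$ gives the Bianchi identity
\[
\sum_b\Omega_{ab}\wedge\theta^b=\d\theta\wedge\sum_bA_{ab}\bar\theta^b .
\]
Evaluating it on $(\bar Z_c,\bar Z_d,Z_b)$ and on $(Z_c,\bar Z_d,Z_b)$ gives \eqref{B1} and \eqref{B2}. Since $\Omega$ is skew-Hermitian, $\overline{R_{abcd}}=R_{badc}$. Hence $\rho$ is Hermitian, and \eqref{B2} also yields $R_{abcd}=R_{dbca}$. The two symmetries give $\sum_aR_{aacd}=\sum_aR_{dcaa}=\rho_{dc}$. Finally, the matrix \eqref{B1} is trace-free because $A$ is symmetric, so the imaginary form $\tr\Omega$ has type $(1,1)$ on $\D$.
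\end{proof}

\section{Holonomy}\label{secHol}

\subsection{Holonomy frames}
Fix a point $o\in M$ and a unitary frame $u_o$ at $o$, and use it to regard holonomy groups as subgroups of $\Un(m)$. A piecewise smooth curve is \emph{horizontal} if it is tangent to $\D$. The parallel transports around horizontal loops at $o$ form a Lie subgroup $H=\Hol_o(\nabla)$ with at most countably many components \cite{FGR,CGJK}. We abbreviate
\[
\h=\hol_o(\nabla)\ \subseteq\ \g=\hol_o(\nabla^\bt)\ \subseteq\ \un(m).
\]
Let $P$ be the set of frames obtained from $u_o$ by parallel transport along horizontal curves. Any two points of $M$ are joined by such a curve, by the Chow--Rashevskii theorem. So each fibre of $P\to M$ is one $H$-orbit, and the pair $(\h,\g)$ is independent of $o$ and $u_o$ up to conjugation. We call a smooth local frame with values in $P$ a \emph{holonomy frame}. The next lemma is the horizontal version of the usual reduction theorem, cf.~\cite{FGR,CGJK}.

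\begin{lem}\label{lemFrame}
Every element of $P$ extends to a holonomy frame. In such a frame, $\omega(X)\in\h$ for all $X\in\D$.
\end{lem}

\begin{proof}
The orbit theorem \cite{Sussmann} says that the points accessible from a given point along curves tangent to a distribution form an immersed submanifold, to which the distribution is tangent. Applied to the $\nabla$-lift of $\D$ to the unitary frame bundle, it shows that $P$ is a submanifold. The lifts of sections of $\D$, and hence their brackets, are tangent to $P$. As $\D$ is contact, $P\to M$ is a submersion, and so it has a local section through each point of $P$.

In such a frame, parallel transport along a smooth horizontal curve $\gamma$ is a smooth curve $h(t)$ in $H$ with $h(0)=\1$. Hence $\omega(\dot\gamma(0))=-\dot h(0)\in\h$.
\end{proof}

In a holonomy frame we can therefore write $\omega=\omega'+C\theta$, where $\omega'$ has values in $\h$ and $C=\omega(\xi)$. Consequently,
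\begin{equation}\label{key}
\Omega(X,Y)-\d\theta(X,Y)\,C=(\d\omega'+\omega'\wedge\omega')(X,Y)\in\h\qquad\text{for all }X,Y\in\D.
\end{equation}
For complex $X,Y$ the same holds with $\h\oplus i\h$ in place of $\h$. Evaluating on $(\bar Z_c,\bar Z_d)$, and summing the values on $(Z_c,\bar Z_c)$, we obtain
\begin{equation}\label{key2}
\Omega(\bar Z_c,\bar Z_d)\in\h\oplus i\h,\qquad C+\tfrac im\rho\in\h.
\end{equation}
For the second relation we used that $C+\frac im\rho$ is skew-Hermitian.

\subsection{The pseudo-Einstein condition}
The equivalence in the next proposition is due to Leitner \cite{Leitner}, and the argument with a closed $2$-form goes back to Lee \cite{Lee}.

\begin{prop}\label{propPE}
The structure is pseudo-Einstein if and only if $\h\subseteq\su(m)$. In this case $\g\subseteq\h+\un(1)$.
\end{prop}

\begin{proof}
If $\h\subseteq\su(m)$, the trace of \eqref{key} gives $\tr\Omega=(\tr C)\,\d\theta$ on $\D$. By \eqref{B3}, $\rho$ is scalar.

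Conversely, let $\rho=s\1$ for a function $s$. Consider the connection on $\Lambda^mT^{1,0}$ with connection forms $\tr\omega+is\theta$. By \eqref{B3} its curvature vanishes on $\D$, so it equals $\theta\wedge\eta$ for a $1$-form $\eta$. The curvature is closed, hence $\d\theta\wedge\eta=0$ on $\D$. Since $m\geq2$, this forces $\eta|_\D=0$. Thus the connection is flat and its holonomy group is countable. This group contains $\det H$, because $\theta$ vanishes along horizontal loops. Therefore $\h\subseteq\su(m)$.

Finally, if $\rho$ is scalar, then \eqref{key2} shows that $\omega=\omega'+C\theta$ has values in $\h+\un(1)$ in every holonomy frame. Any two such frames differ by an $H$-valued function. Hence $\Hol_o(\nabla^\bt)\subseteq H\cdot\Un(1)$, and so $\g\subseteq\h+\un(1)$.
\end{proof}

\section{Classification of the holonomy algebras}\label{secClass}

\begin{theorem}\label{thMain}
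Let $(M,J,\theta)$ be a connected pseudo-Hermitian manifold of dimension $2m+1\geq 7$ whose torsion does not vanish identically. Then, in a suitable unitary frame, one of the following holds:
\begin{itemize}
\item[1.] $\hol(\nabla)$ is $\un(m)$ or $\su(m)$, and $\hol(\nabla^\bt)=\un(m)$;
\item[2.] $\hol(\nabla)=\hol(\nabla^\bt)=\su(m)$;
\item[3.] $\hol(\nabla)=\so(m)$ and $\hol(\nabla^\bt)=\so(m)\oplus\un(1)$;
\item[4.] $\hol(\nabla)=\hol(\nabla^\bt)=\so(m)$;
\item[5.] $\hol(\nabla)=\so(m)\oplus\un(1)$ and $\hol(\nabla^\bt)=\un(m)$.
\end{itemize}
Thus $\hol(\nabla^\bt)$ equals $\hol(\nabla)$ or $\hol(\nabla)\oplus\Real J$ except in case 5.
\end{theorem}

\begin{proof}
Choose $o$ with $\bt_o\neq0$. A unitary change of frame replaces $A$ by $UAU^T$ with $U\in\Un(m)$. By the Autonne--Takagi factorisation of complex symmetric matrices, we may choose $u_o$ so that
\[
A(o)=\diag(\lambda_1,\dots,\lambda_m),\qquad\lambda_a\geq0,\quad\lambda_1>0.
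\]
By \eqref{B1} and \eqref{key2}, $\lambda_dE_{dc}-\lambda_cE_{cd}\in\h\oplus i\h$. Taking skew-Hermitian and Hermitian parts gives
\begin{equation}\label{parts}
(\lambda_d+\lambda_c)(E_{dc}-E_{cd})\in\h,\qquad i(\lambda_d-\lambda_c)(E_{dc}+E_{cd})\in\h.
\end{equation}
In particular, $\h$ contains the matrices $E_{d1}-E_{1d}$, which generate $\so(m)$. Now
\[
\un(m)=\so(m)\oplus iS_0\oplus\un(1),
\]
where the space $S_0$ of real symmetric trace-free matrices is a non-trivial irreducible $\so(m)$-module. Hence each of $\h$ and $\g$ is one of
\begin{equation}\label{list}
\so(m),\qquad\so(m)\oplus\un(1),\qquad\su(m),\qquad\un(m).
\end{equation}
To determine the possible pairs we need one more observation.

\begin{lem}\label{lemRic}
If $\g\subseteq\so(m)\oplus\un(1)$, then the structure is pseudo-Einstein.
\end{lem}

\begin{proof}
Elements of $P$ are $\nabla^\bt$-parallel translates of $u_o$. So in a holonomy frame $\Omega$ has values in $\g$, by the Ambrose--Singer theorem. The symmetric part of $\Omega(Z_c,\bar Z_d)$ is therefore scalar, and by \eqref{B3},
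\[
R_{abcd}+R_{bacd}=\tfrac2m\,\delta_{ab}\,\rho_{dc}.
\]
Add these equations for $(a,b,c)$ and $(a,c,b)$, and subtract the one for $(b,c,a)$. By \eqref{B2} the result is
\[
mR_{abcd}=\delta_{ab}\,\rho_{dc}+\delta_{ac}\,\rho_{db}-\delta_{bc}\,\rho_{da}.
\]
Setting $d=c$ and summing gives
\[
m\rho=(\tr\rho)\1+\rho-\rho^T.
\]
The skew-symmetric part of this equation says that $(m-2)(\rho-\rho^T)=0$. As $m\geq3$, we get $\rho=\rho^T$, and then $m\rho=(\tr\rho)\1$.
\end{proof}

We now go through the list \eqref{list} for $\h$. If $\h$ is $\su(m)$ or $\un(m)$, then $\h\subseteq\g$ gives case 1 or 2. If $\h=\so(m)$, then $\g\subseteq\so(m)\oplus\un(1)$ by Proposition~\ref{propPE}, which gives case 3 or 4. If $\h=\so(m)\oplus\un(1)$, then the structure is not pseudo-Einstein by Proposition~\ref{propPE}. Lemma~\ref{lemRic} shows that $\g\neq\h$, so $\g=\un(m)$. This is case 5.
\end{proof}

\section{Consequences and examples}\label{secEx}

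\subsection{Consequences}
The list of Tanaka--Webster holonomy algebras in \cite{GLL} is unaffected by the correction. The list of pairs holds under any of the following assumptions.

\begin{cor}
In Theorem~\ref{thMain}, case 5 is excluded if the structure is pseudo-Einstein, or if $\nabla\bt=0$, or if there is a point at which $\bt^2$ is not a multiple of the identity.
\end{cor}

\begin{proof}
Under the first assumption $\h\subseteq\su(m)$. Under the second, $\h$ commutes with $\bt_o\neq0$, while $J$ anti-commutes with it, so $J\notin\h$. Under the third, take the given point as $o$. Then the $\lambda_a$ are not all equal, so $\h\cap iS_0\neq0$ by \eqref{parts}, and $\su(m)\subseteq\h$.
\end{proof}

\subsection{An example in coordinates}\label{secEx1}
Let $m\geq3$, and let the index $j$ run from $2$ to $m$. Let $M$ be the half-space $y>0$ in $\Real^{2m+1}$ with coordinates $(t,x,y,q_j,p_j)$. Put $r=1/y$ and define
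\begin{gather*}
\theta=r\Big(\d t-y^2\,\d x+2\sum_jq_j\,\d p_j\Big),\\
\alpha^1=\d x+\tfrac r2\theta,\qquad\beta^1=\d y,\qquad\alpha^j=r(\d q_j+x\,\d p_j),\qquad\beta^j=\d p_j.
\end{gather*}
These forms are a coframe on $M$. Set
\[
\theta^1=\beta^1-i\alpha^1,\qquad\theta^j=\alpha^j+i\beta^j.
\]

\begin{prop}\label{propEx}
The forms $\theta,\theta^1,\dots,\theta^m$ define a pseudo-Hermitian structure with nowhere vanishing torsion, for which $\hol(\nabla)=\so(m)\oplus\un(1)$ and $\hol(\nabla^\bt)=\un(m)$.
\end{prop}

\begin{proof}
We have $\d\beta^a=0$ and $\d r=-r^2\beta^1$. Hence
\begin{align*}
\d\theta&=r\,\theta\wedge\d y+2\,\d x\wedge\d y+2r\sum_j\d q_j\wedge\d p_j=2\sum_{a=1}^m\alpha^a\wedge\beta^a,\\
\d\alpha^1&=r\sum_{a=1}^m\alpha^a\wedge\beta^a+\tfrac12r^2\,\theta\wedge\beta^1,\\
\d\alpha^j&=r(\alpha^j\wedge\beta^1+\alpha^1\wedge\beta^j)-\tfrac12r^2\,\theta\wedge\beta^j.
\end{align*}
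In complex form these equations read $\d\theta=i\sum_a\theta^a\wedge\bar\theta^a$ and
\begin{align*}
\d\theta^1&=-ir\,\alpha^1\wedge\theta^1-r\sum_j\alpha^j\wedge\theta^j-\tfrac i4r^2\,\theta\wedge(\theta^1+\bar\theta^1),\\
\d\theta^j&=-ir\,\alpha^1\wedge\theta^j+r\,\alpha^j\wedge\theta^1+\tfrac i4r^2\,\theta\wedge(\theta^j-\bar\theta^j).
\end{align*}
This is \eqref{str} with $A=-\frac i4r^2\1$ and
\begin{equation}\label{omegaEx}
\omega=ir\alpha^1\,\1+r\sum_j\alpha^j(E_{1j}-E_{j1})+\tfrac i4r^2\theta\,\diag(1,-1,\dots,-1).
\end{equation}
So the structure is pseudo-Hermitian and its torsion vanishes nowhere. The frame is global and $\omega|_\D$ has values in $\so(m)\oplus\un(1)$. Therefore $\h\subseteq\so(m)\oplus\un(1)$.

On $\D$ we have $\tr\omega=im\,\d x/y$, so the parallel transport around a horizontal loop has determinant $\exp(-im\oint\d x/y)$. Every loop in the $(x,y)$-half-plane is the projection of a horizontal loop. Indeed, lift it horizontally with $q_j,p_j$ constant, and then cancel the change in $t$ by lifting a loop of suitable signed area in the $(q_2,p_2)$-plane. Since $\oint\d x/y$ takes all real values, $\det H=\Un(1)$, and so $\h\not\subseteq\su(m)$.

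These two properties of $\h$ are incompatible with each of the cases 1--4. By Theorem~\ref{thMain}, we are in case 5.
\end{proof}

\begin{rem}
Proposition~\ref{propEx} contradicts Theorem~7.1 and Lemma~7.3 of \cite{GLL}. The proof of that lemma encodes the trace-free Ricci tensor in a linear form $F$ on $\su(m)$. It shows that $F$ vanishes on the elements $X\wedge Y+JX\wedge JY$ with $X,Y$ in the positive eigenspace of $\bt$, and concludes that $F=0$. These elements span only $\so(m)$, so the restriction of $F$ to $iS_0$ is left undetermined. In our example, \eqref{B3} and \eqref{omegaEx} give
\[
\tr\omega=imr\,\d x+\tfrac i4(m+2)r^2\theta,\qquad
\rho=-\tfrac m2r^2E_{11}-\tfrac{m+2}4r^2\1.
\]
The trace-free part of $\rho$ is a non-zero element of $S_0$. Thus $F$ vanishes on $\so(m)$ but not on $iS_0$.
\end{rem}

\subsection{A compact example}
Case 5 is not removed by assuming compactness or completeness. The manifold below is the flat model of Lie contact geometry \cite{SY}. The idea of producing a horizontally parallel metric on such a model from a constant tensor belongs to the metrizability theory of Calderbank, Slov\'ak and Sou\v cek \cite{CSS}. Our verification is direct.

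\begin{prop}
For each $m\geq3$, the compact simply connected manifold $\SO(m+2)/\SO(m)$ carries a pseudo-Hermitian structure with $\bt\not\equiv0$ that belongs to case 5.
\end{prop}

\begin{proof}
On $\Real^{m+4}$ take symmetric bilinear forms $Q$ and $G$, with $Q$ positive definite and $G$ of signature $(m+2,2)$, and extend both complex bilinearly. Let $M$ be the manifold of totally $G$-isotropic $2$-planes $\Pi$. These are the graphs of the linear isometric embeddings $\Real^2\to\Real^{m+2}$. So $M\cong\SO(m+2)/\SO(m)$, and an orientation of $\Real^2$ orients every $\Pi$.

Locally on $M$, choose an oriented $Q$-orthonormal basis $u,v$ of $\Pi$ and put $z=(u+iv)/\sqrt2$. Let $W$ be the $Q$-orthogonal complement of $\Pi$. The space $W\cap\Pi^{\perp_G}\cong\Pi^{\perp_G}/\Pi$ has dimension $m$, and $G$ is positive definite on it. Choose a real $G$-orthonormal frame $e_1,\dots,e_m$ of this space. There is a unique $f\in W\otimes\Co$ with
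\[
G(f,e_a)=0,\qquad G(f,z)=0,\qquad G(f,\bar z)=1,
\]
and $z,\bar z,e_a,f,\bar f$ is a basis of $\Co^{m+4}$. Differentiating $Q(z,z)=G(z,z)=G(z,\bar z)=0$ and $Q(z,\bar z)=1$ shows that
\[
\d z=i\varphi\,z+\sum_a\theta^ae_a+i\theta\,f,
\]
where $\theta^a=G(e_a,\d z)$, and where $\varphi=-iQ(\bar z,\d z)$ and $\theta=-iG(\bar z,\d z)$ are real. The forms $\theta,\theta^a,\bar\theta^a$ are a coframe, because a tangent vector annihilated by all of them leaves $\Pi$ fixed to first order. A change of the local choices preserves $\theta$ and multiplies $(\theta^a)$ by a function with values in $\operatorname{O}(m)\cdot\Un(1)$.

Put $\sigma_{ab}=G(\d e_a,e_b)=-\sigma_{ba}$ and $Q_{ab}=Q(e_a,e_b)$. Differentiating $G(e_a,z)=Q(e_a,z)=0$ gives
\[
\d e_a\equiv\sum_b\sigma_{ab}e_b-\bar\theta^af-\theta^a\bar f-\sum_bQ_{ab}(\bar\theta^bz+\theta^b\bar z)\pmod\theta.
\]
Substituting into $\d\theta=-iG(\d\bar z\wedge\d z)$ and $\d\theta^a=G(\d e_a\wedge\d z)$, we obtain \eqref{str} with
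\[
\omega_{ab}=-\sigma_{ab}-i\varphi\,\delta_{ab}-i\big(Q_{ab}+G(f,\bar f)\delta_{ab}\big)\theta,\qquad A=iG(f,f)\1.
\]
Thus $M$ is pseudo-Hermitian and $\h\subseteq\so(m)\oplus\un(1)$. On $\D$ we also have $\d\varphi=i\sum_{a,b}Q_{ab}\theta^a\wedge\bar\theta^b$. By \eqref{B3}, $\rho$ differs from $m(Q_{ab})$ by a scalar matrix.

Now let $Q$ be the standard inner product and take
\[
G=\diag(1,2,\dots,m)\oplus\begin{pmatrix}0&1\\1&1\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
in the standard basis, which we denote by $\epsilon_1,\dots,\epsilon_m,u,u',v,v'$. Choose the orientation for which $(u,v)$ is positive. At $\Pi=\operatorname{span}\{u,v\}$ we may take $e_a=\epsilon_a/\sqrt a$, and then $f=(u'+iv')/\sqrt2$. Here $G(f,f)=\frac12$, so $\bt\neq0$ at this point. Moreover, $Q_{ab}=\delta_{ab}/a$ is not scalar, so $\h\not\subseteq\su(m)$ by Proposition~\ref{propPE}. By Theorem~\ref{thMain}, the structure belongs to case 5.
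\end{proof}

\end{document}
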